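\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pf}{\noindent{\it Proof}}
\newcommand{\ed}{\qed\vspace{3mm}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\hK}{\widehat{\mathcal{K}}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
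\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}

\title{Modular compactifications of $\MM_{g,n}$ from $A_\infty$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that over $\Z$, for all $g\ge0$ and $n\ge1$, reduced curves of genus $g$ whose $n$ marked
points form an ample divisor are classified by minimal $A_\infty$-structures satisfying one explicit
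rank condition. The divisor is allowed to be special. After adding at most two line bundles to the
generator, we show that the stack of all log canonically polarized Gorenstein curves is open in a moduli stack of minimal $A_\infty$-structures. This covers the Deligne--Mumford stacks
$\ov{\MM}_{g,n}$ and all of Smyth's stacks $\ov{\MM}_{1,n}(m)$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be a reduced connected projective curve of arithmetic genus $g$, and let $D=p_1+\ldots+p_n$ be a sum
of distinct smooth points. When $D$ is ample, the sheaf
$$G=\OO_C\oplus\OO_{p_1}\oplus\ldots\oplus\OO_{p_n}$$
generates the derived category of $C$. This category is then encoded in a minimal $A_\infty$-structure on the
finite-dimensional algebra $\Ext^*(G,G)$. One would like to know whether the passage from curves to
$A_\infty$-algebras is an isomorphism of moduli problems, and which compactifications of $\MM_{g,n}$ can be
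found on the algebraic side.

Lekili and Perutz \cite{LPer} treated the case $g=n=1$, over fields and over Noetherian normal domains of
characteristic zero, and Polishchuk \cite{P-ainf} treated the cases $n=g$ and $g=0$. For $g=1$, Lekili and Polishchuk
\cite{LP} proved that the minimal $A_\infty$-structures on a certain algebra $E_{1,n}$ over a field correspond
to the curves with $H^1(C,\OO(p_i))=0$ for all $i$, small characteristics being excluded when $n\le2$.
They showed that the non-formal structures give Smyth's compactification $\ov{\MM}_{1,n}(n-1)$, and in
\cite{LP-hms} they extended the correspondence to $\Z$ for $n\ge3$. The most general result known to us is
\cite[Thm.\ B]{P-ns}. It deals with curves for which $D$ is ample and {\it nonspecial}, i.e., $H^1(C,\OO(D))=0$,
and for $g\ge1$ it requires inverting $2$ (and also $3$ if $g=n=1$). In genus one, a torus quotient of this moduli space recovers the coarse space of $\ov{\MM}_{1,n}(n-2)$ up to normalization \cite{P-g1}.

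These results have two limitations in common. First, nonspeciality forces $n\ge g$, and for $g\ge2$ it
excludes some smooth pointed curves whenever $n\le 2g-2$. Second, every component of $C$ must carry a marked point,
so that $\ov{\MM}_{g,n}$ and most of Smyth's spaces are out of reach. We remove both limitations, together with the
restrictions on the characteristic.

Let $R$ be a commutative ring, let $H=R^g$, and let $\theta=(\theta_1,\ldots,\theta_n)\in H^n$. We denote by
$E_\theta$ the graded $R$-linear category with objects $X,Y_1,\ldots,Y_n$ and morphisms
\begin{gather*}
\Hom^*(X,X)=R\oplus H[-1],\qquad \Hom^*(Y_i,Y_i)=R\oplus R\eps_i,\\
\Hom^*(X,Y_i)=RA_i,\qquad \Hom^*(Y_i,X)=RB_i,\qquad \Hom^*(Y_i,Y_j)=0\quad(i\ne j),
\end{gather*}
where $|A_i|=0$, $|B_i|=|\eps_i|=1$, and
$$A_iB_i=\eps_i,\qquad B_iA_i=\theta_i.$$
We call a minimal $A_\infty$-structure $\mu^\bullet$ on $E_\theta$ {\it ample} if the elements
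\begin{equation}\tag{$*$}
\mu^k(B_i,\eps_i,\ldots,\eps_i,A_i),\qquad 1\le i\le n,\quad k\ge2,
\end{equation}
span $H$. Let $\MM^a_\infty(g,n)$ be the stack of pairs $(\theta,\mu^\bullet)$ with $\mu^\bullet$ ample,
the morphisms being gauge transformations up to homotopy. On the geometric side, let $\wt{\UU}^a_{g,n}$ be
the stack of $n$-pointed curves of genus $g$ with $D$ ample, equipped with nonzero tangent vectors at the
marked points and with a basis of $H^1(C,\OO)$.

\medskip

\noindent
{\bf Theorem A} [=Thm.\ \ref{thm-A}]. {\it For all $g\ge0$ and $n\ge1$, the $A_\infty$-structure on
$\Ext^*(G,G)$ defines an isomorphism of stacks over $\Spec(\Z)$,
$$\wt{\UU}^a_{g,n}\simeq\MM^a_\infty(g,n).$$
A structure is ample if and only if the elements $(*)$ with $k\le2g$ span $H$. If $\theta_1,\ldots,\theta_n$
span $H$, then every minimal $A_\infty$-structure on $E_\theta$ is ample.}

\medskip

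The $\theta_i$ span $H$ exactly when $D$ is nonspecial. Hence Theorem A contains \cite[Thm.\ B]{LP} and
\cite[Thm.\ B]{P-ns}, and extends both to $\Z$. It applies to every smooth pointed curve, for instance to all of
$\MM_{g,1}$. The bound $2g$ is sharp. Ampleness cannot be dropped: there are
$A_\infty$-structures on $E_\theta$ that come from no pointed curve, whether $D$ is ample or not (see Example \ref{nongeom-ex}).

To reach curves with unmarked components we enlarge the generator. For $2g-2+n>0$, let $\GG_{g,n}$ be the stack of
$n$-pointed Gorenstein curves of genus $g$ for which $\ka=\om_C(D)$ is ample. Here $n=0$ is allowed. We use
$$G^+=G\oplus\ka\quad\text{if } g\le1,\qquad G^+=G\oplus\ka\oplus\ka^2\quad\text{if } g\ge2.$$
Let $r\in\{1,2\}$ be the number of added summands. We denote by $\NN_\infty(r,n)$ the stack of minimal
$A_\infty$-categories with $r+1+n$ objects, equipped with a {\it residue structure}. The latter is a piece of linear algebra that imitates the residue theorem and involves only $\mu^2$ (see Definition \ref{residue-def}).

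\medskip

\noindent
{\bf Theorem B} [=Thm.\ \ref{thm-B}+Cor.\ \ref{cor-B}]. {\it For $2g-2+n>0$, the $A_\infty$-structure on $\Ext^*(G^+,G^+)$ defines an
open immersion of stacks over $\Spec(\Z)$,
$$\GG_{g,n}\hookrightarrow\NN_\infty(r,n).$$
In particular, the Deligne--Mumford stack $\ov{\MM}_{g,n}$, and over $\Z[1/6]$ every Smyth stack
$\ov{\MM}_{1,n}(m)$, is an open substack of this moduli stack of $A_\infty$-structures.}

\medskip

Theorem B is less explicit than Theorem A. We show that a family of $A_\infty$-structures comes from a (unique)
family of curves as soon as its geometric fibers come from curves, but we do not give a criterion comparable to $(*)$ for recognizing
these fibers.

The proofs in \cite{P-ainf,LP,P-ns} compare deformation theories at $\G_m$-invariant curves, whose
$A_\infty$-algebras are formal. This is not possible for special divisors, since the formal structure is then not ample.
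Instead, we construct the inverse functor. Localizing away from the $Y_i$ gives two objects $P$ and $Q$, which
for a curve are $j_*\OO_{C\setminus D}$ and $j_*\OO_{C\setminus D}/\OO_C$. Ampleness says that $P\oplus Q$ has no
higher self-extensions. The whole $A_\infty$-structure is then recovered from the ordinary ring $\End(P\oplus Q)$, and this ring
amounts to a subalgebra of $\prod_iR((t_i))$, i.e., to a curve.

Several ingredients come from elsewhere. The description of curves by subalgebras of Laurent series is the
Krichever correspondence (see \cite{SW,MP,P-krich}). Polishchuk \cite{P-sph}, following van Roosmalen, attached a
filtered algebra to a pair of $1$-spherical objects by iterating a spherical twist, and our $\End(P)$ is an analog
of that algebra. Large tilting objects of the shape $P\oplus Q$ are familiar in representation theory \cite{AS,AK}.
The idea of viewing the passage from varieties to dg categories as a period map, which should be a local
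immersion, appears in \cite{Toen-stacks}.

Section \ref{curves-sec} collects the facts about curves that we need and makes no use of $A_\infty$-structures. Section \ref{ainf-sec}
contains the proofs of the two theorems.

\medskip

\noindent{\it Conventions.} Base rings are commutative, but need not be Noetherian. A {\it curve over $R$} is a flat, proper,
finitely presented $R$-scheme $C$ whose geometric fibers are reduced, connected and one-dimensional. Then
$H^0(C,\OO)=R$, and $H^1(C,\OO)$ is projective, of rank equal to the genus $g$. Marked points are disjoint sections
contained in the smooth locus. We write $D=\sum p_i$ and $j:U=C\setminus D\to C$. By $\bD(C)$ we mean the
enhanced unbounded derived category of quasi-coherent sheaves.

\section{Curves of arithmetic genus $g$ with $n$ marked points}\label{curves-sec}

\subsection{Moduli spaces}

\begin{defi}
For $n\ge1$, let $\UU^a_{g,n}$ be the stack of $n$-pointed curves of genus $g$ with $D$ ample. Let
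$\wt{\UU}^a_{g,n}\to\UU^a_{g,n}$ be the torsor of choices of generators $v_i$ of $\OO(p_i)|_{p_i}$ and of an isomorphism
$H^1(C,\OO)\simeq H=R^g$. We denote by $\theta_i\in H$ the image of $v_i$ under the connecting map
$\OO(p_i)|_{p_i}\to H^1(C,\OO)$.
\end{defi}

These stacks are algebraic, by Hall's appendix to \cite{Smyth-class}.

\begin{lem}\label{vanishing-lem}
If $D$ is ample, then $H^1(C,\OO(mD))=0$ for $m\ge\max(2g-1,0)$.
\end{lem}

\Pf . By base change we may work over an algebraically closed field. The case $g=0$ is clear, so let $g\ge 1$.
A nonzero functional on $H^1(C,\OO(mD))$ is a nonzero map $\OO(mD)\to\om_C$. Since $\om_C$ is torsion free, its image
is $\OO_Z(mD)$ for a subcurve $Z$. We get an injection $\OO_Z(mD)\to\om_Z$ with cokernel of finite length. Hence
$$m\le\deg(mD|_Z)\le\chi(\om_Z)-\chi(\OO_Z)=2h^1(\OO_Z)-2h^0(\OO_Z)\le2g-2.$$
\ed

\begin{lem}\label{generation-lem}
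Let $W\subset C$ be an ample relative effective Cartier divisor. Then $\OO_C$ and $\OO_W$ generate $\bD(C)$.
Equivalently, $\OO_C$ and $\OO_C(W)$ generate $\bD(C)$.
\end{lem}

\Pf . Let $F$ be right orthogonal to $\OO_C$ and $\OO_W$. Since $W$ is affine, the second condition gives
$F\ot^L\OO_W=0$. So $F\to F(W)$ is an isomorphism, and $F$ is the direct image of its restriction to the affine
scheme $C\setminus W$. Now $R\Gamma(C,F)=0$ gives $F=0$. The second statement follows because $\OO_W$ and
$\OO_W(W)$ generate the same thick subcategory.
\ed

\subsection{Curves from subalgebras of Laurent series}

\begin{defi}
A {\it Krichever datum} of type $(g,n)$ over $R$ consists of
\begin{enumerate}
\item an $R$-algebra $\hO$ with a homomorphism $\hO\to R^n$, which is isomorphic over $R^n$ to
$\prod_{i=1}^nR[[t_i]]$;
\item an $R$-subalgebra $\La\subset\hK:=\hO[t^{-1}]$, where $t=(t_1,\ldots,t_n)$, such that $\La\cap\hO=R$ and
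$\hK/(\La+\hO)$ is free of rank $g$.
\end{enumerate}
The parameters $t_i$ are not part of the datum. We write $I_i$ for the kernel of the $i$th projection $\hO\to R$.
\end{defi}

The next statement is a form of the Krichever correspondence. We prove it because we need it over an
arbitrary ring and for reducible curves.

\begin{prop}\label{krich-prop}
Taking for $\hO$ the completion of $\OO_C$ along $D$, and setting $\La=\OO(U)$, gives an equivalence from the groupoid of curves in
$\UU^a_{g,n}(R)$ with $\OO(p_i)|_{p_i}$ and $H^1(C,\OO)$ free to the groupoid of Krichever data of type $(g,n)$.
Each such curve has a finite, finitely presented morphism to $\P^1_R$.
\end{prop}

\Pf . For a curve, $U$ is affine and $j_*\OO_U/\OO_C=\hK/\hO$. So we have an exact sequence
\begin{equation}\label{krich-seq}
0\to R\to\La\to\hK/\hO\to H^1(C,\OO)\to0.
\end{equation}
It shows that $\La\to\hK$ is injective and that we get a Krichever datum. Moreover,
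$F_m:=\La\cap t^{-m}\hO$ equals $H^0(C,\OO(mD))$, so that $C=\Proj\bigoplus_{m\ge0}F_m$.

Conversely, given a Krichever datum, define $F_m$ and $C$ by these formulas. This is functorial, and we have to show that $C$ is a pointed curve with the given datum.
Choose $d\ge1$ with $\La+t^{1-d}\hO=\hK$. For $m\ge l\ge d-1$ we have
\begin{equation}\label{F-eq}
F_m/F_l=t^{-m}\hO/t^{-l}\hO.
\end{equation}
Also, $F_m$ is finitely generated projective, since $F_m/R$ is the kernel of the surjection
$t^{-m}\hO/\hO\to\hK/(\La+\hO)$. Pick $f\in F_d$ with $f\equiv t^{-d}$ modulo $t^{1-d}\hO$.

View $T=\bigoplus_{m\ge1}F_{md}$ as a graded $R[x,y]$-module, where $x$ acts by inclusion and $y$ by multiplication
with $f$. By \eqref{F-eq}, the part of $T/xT$ of degree $\ge2$ is free of finite rank over $R[y]$. So $T/xT$ is
finitely presented over $R[y]$. Since $x$ is injective on $T$, the graded Nakayama lemma, applied first to $T$ and then
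to its module of relations, shows that $T$ is finitely presented over $R[x,y]$. Thus $C$ is flat over $R$, and it is finite
and finitely presented over $\P^1_R$.

The two affine charts of $C$ are $\Spec(\La)$ and $\Spec(\La')$, where $\La'=\bigcup_mf^{-m}F_{md}\subset\hO$.
Put $u=f^{-1}\in t^d\hO^\times$. By \eqref{F-eq} we have $\La'/u^l\La'=\hO/t^{ld}\hO$ for all $l$.
Hence the completion of $C$ along $\{u=0\}$ is $\hO$, and the map $\hO\to R^n$ defines disjoint sections $p_i$.
The fibers of $C$ are smooth and one-dimensional at the $p_i$, so $C$ is smooth along these sections.
The divisor $dD=\{u=0\}$ is a pull-back of a point of $\P^1_R$, so $D$ is ample.

Finally, the exact sequence $0\to R\to\La\to\hK/\hO\to R^g\to0$ consists of flat modules. It therefore stays exact
after tensoring with a field $k$. It follows that $\La\ot k$ embeds into $\prod k((t_i))$, so $C_k$ is reduced, and that
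$h^0(C_k,\OO)=1$ and $h^1(C_k,\OO)=g$. Thus $C$ is a curve of genus $g$, and its Krichever datum is the given one.
\ed

\subsection{Log canonically polarized curves}\label{logcan-sec}

Assume that $2g-2+n>0$. Recall that $\GG_{g,n}$ is the stack of $n$-pointed Gorenstein curves of genus $g$ with
$\ka=\om_{C/R}(D)$ ample. We set $r=1$ if $g\le1$ and $r=2$ if $g\ge2$.

\begin{defi}
A line bundle $L$ on a curve over an algebraically closed field is {\it admissible} if it is ample, $H^1(L)=0$, and
$L$ has a section that vanishes identically on no component.
\end{defi}

\begin{lem}\label{kappa-lem}
Let $(C,p_\bullet)\in\GG_{g,n}(R)$.

\noindent (i) The modules $H^*(C,\ka^a)$ are finitely generated projective for all $a\in\Z$.

\noindent (ii) The line bundle $\ka^r$ is admissible on every geometric fiber.
\end{lem}

\Pf . (i) On a geometric fiber, $H^0(\ka^a)=0$ for $a<0$. For $a>0$ the space $H^1(\ka^a)$ is dual to
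$H^0(\ka^{1-a}(-D))$, which vanishes unless $a=1$ and $n=0$. In all these cases cohomology and base change applies.
The remaining cases are $\OO_C$ and $\om_{C/R}$, whose cohomologies are dual to each other.

\noindent (ii) We have just seen that $H^1(\ka^r)=0$ (note that $n\ge1$ if $g\le1$). It suffices to show that no smooth
unmarked point $q$ is a base point of $\ka^r$. By duality, this follows from $H^0(\ka^{1-r}(q-D))=0$.
If $g\ge2$, then $\ka^{-1}(q-D)$ has degree $\le0$ on every component and negative total degree, so it has no sections.

Let $g\le1$, and suppose that $0\ne\varphi\in H^0(\OO(q-D))$. Let $Z$ be the component containing $q$, and let
$Z_1,\ldots,Z_s$ be the connected components of the union of the other irreducible components. The function $\varphi$
vanishes at $p_1$, so it is not constant. Hence it has a simple pole at $q$ and defines an isomorphism $Z\simeq\P^1$.
It is constant on each $Z_l$, so each scheme $Z\cap Z_l$ is a reduced point. Therefore $g=\sum_lp_a(Z_l)$, and by adjunction
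$$\deg\ka|_Z=s+\deg D|_Z-2,\qquad \deg\ka|_{Z_l}=2p_a(Z_l)-1+\deg D|_{Z_l}.$$
Since $\ka$ is ample, $Z$ has at least three points that are either marked or of the form $Z\cap Z_l$. The function $\varphi$ vanishes at the
marked points of $Z$, and at $Z\cap Z_l$ whenever $Z_l$ contains a marked point, but it has only one zero on $Z$.
So at least two of the $Z_l$ are unmarked. Each of these has positive genus, which contradicts $g\le1$.
\ed

\section{Moduli of $A_\infty$-structures}\label{ainf-sec}

\subsection{$A_\infty$-structures associated with curves}\label{dictionary-sec}

All $A_\infty$-categories and functors are strictly unital. By a {\it category over $R$} we mean a compactly
generated $R$-linear stable $\infty$-category, such as $\bD(C)$. We write $\hom(M,N)$ for the complex of morphisms and
$\Hom^*(M,N)$ for its cohomology. We use the following standard facts. For (D1)--(D3) see \cite{Keller}, \cite{Toen-dg}, \cite[Sec.\ 4.8.5, 7.1]{HA} and,
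for the comparison of dg and $A_\infty$-categories over a ring, \cite{COS}. For (D4) see \cite[App.\ D]{SAG}.

\begin{enumerate}
\item[(D1)] Fix a finite set $I$. Passing to derived categories identifies the $\infty$-groupoid of $A_\infty$-categories over $R$ with
object set $I$, localized at quasi-isomorphisms, with the $\infty$-groupoid of categories over $R$ equipped with compact
generators $(M_a)_{a\in I}$. A morphism in the latter is an equivalence $F$ with identifications
$F(M_a)\simeq M'_a$. The same holds for small idempotent complete stable categories with objects generating them as a
thick subcategory.
\item[(D2)] If the graded modules $\Hom^*(M_a,M_b)$ are finitely generated projective and the identities span direct summands of rank one,
then there is a minimal model. Homotopy classes of equivalences then correspond to $A_\infty$-isomorphisms of minimal models
up to homotopy.
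\item[(D3)] If all morphisms between the generators are in degree $0$, on both sides, then the space of equivalences is
discrete. It is the set of isomorphisms of the underlying ordinary $R$-linear categories.
\item[(D4)] The $\infty$-groupoids in (D1), and the spaces of equivalences between two categories over $R$, satisfy descent for \'etale, hence for smooth, coverings of $\Spec(R)$.
\end{enumerate}

\begin{defi}
A {\it star} over $R$ is a tuple $\cS=(\DD,X,Y_1,\ldots,Y_n)$, where $\DD$ is a category over $R$, and $X$ and the $Y_i$
are compact generators whose graded category of morphisms is isomorphic to some $E_\theta$.
We denote by $\MM_\infty(g,n)$ the stack of stars with a choice of $\theta$ and of such an isomorphism.
\end{defi}

By (D1) and (D2), the objects of $\MM_\infty(g,n)(R)$ over $\theta$ are the minimal $A_\infty$-structures on $E_\theta$.
Homotopy classes of morphisms are gauge transformations (i.e., $A_\infty$-isomorphisms with $f^1=\mathrm{id}$) up to homotopy.
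A priori there could be higher homotopies. We will see that for ample structures there are none.

Given a point of $\wt{\UU}^a_{g,n}(R)$, put $X=\OO_C$ and $Y_i=\OO_{p_i}$. Let $A_i$ be the restriction map, and let $B_i$ be the
class of the extension
$$0\to\OO_C\to\OO_C(p_i)\to\OO_{p_i}\cdot v_i\to0.$$
Then $\eps_i:=A_iB_i$ generates $\Ext^1(\OO_{p_i},\OO_{p_i})$, and $B_iA_i=\theta_i$. Together with Lemma \ref{generation-lem}, this
shows that $\cS(C)=(\bD(C),\OO_C,\OO_{p_\bullet})$ is a star, and we obtain a morphism
\begin{equation}\label{Phi-eq}
\wt{\UU}^a_{g,n}\to\MM_\infty(g,n).
\end{equation}
By construction it is compatible with rescaling the $v_i$ and with changing the basis of $H^1(C,\OO)$.

\subsection{The curve associated with an $A_\infty$-structure}

Fix a point of $\MM_\infty(g,n)(R)$ with underlying star $\cS$. Put $Y=\bigoplus Y_i$, and let $\DD_Y\subset\DD$ be the
localizing subcategory generated by $Y$. There is a canonical exact triangle
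\begin{equation}\label{PQ-eq}
X\longrightarrow P\xrightarrow{\ \pi\ }Q\xrightarrow{\ \partial\ }X[1],\qquad Q\in\DD_Y,\quad\Hom^*(Y,P)=0.
\end{equation}
For $\cS(C)$ we have $P=j_*\OO_U$ and $Q=j_*\OO_U/\OO_C$.

\begin{lem}\label{massey-lem}
The module $\Hom^1(X,P)$ is the quotient of $H$ by the span of the elements $(*)$. For $\cS=\cS(C)$ and $m\ge0$, the quotient of $H$
by the span of the elements $(*)$ with $k\le m+1$ is $H^1(C,\OO(mD))$.
\end{lem}

\Pf . Consider the twisted complex (see \cite[Ch.\ I]{Seidel})
$$X^{(m)}=X\oplus\bigoplus_{i=1}^n\bigoplus_{l=1}^mY_{i,l},\qquad Y_{i,l}=Y_i,$$
whose differential has components $B_i:Y_{i,1}\to X$ and $\eps_i:Y_{i,l}\to Y_{i,l-1}$. The Maurer--Cartan equation holds because
$E_\theta$ vanishes in degree $2$. There are triangles $X^{(m)}\to X^{(m+1)}\to Y$.

The complex $\hom(Y_i,X^{(m)})$ has the identities $e_{i,l}$ as a basis in degree $0$, and $B_i,\eps_{i,1},\ldots,\eps_{i,m}$ as a basis in degree $1$.
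By strict unitality its differential is $e_{i,1}\mapsto\pm B_i$, $e_{i,l}\mapsto\pm\eps_{i,l-1}$. So its cohomology is free of rank one, generated by
$\eps_{i,m}$ (by $B_i$ if $m=0$). This class defines the extension $X^{(m+1)}$ and dies there.
It follows that $P=\varinjlim X^{(m)}$. For $\cS(C)$ it also follows, by induction on $m$, that $X^{(m)}\simeq\OO(mD)$.

The complex $\hom(X,X^{(m)})$ has the basis $\mathrm{id}_X$, $A_{i,l}$ in degree $0$, and it equals $H$ in degree $1$. Its differential kills $\mathrm{id}_X$
and sends $A_{i,l}$ to $\pm\mu^{l+1}(B_i,\eps_i,\ldots,\eps_i,A_i)$. This gives both statements.
\ed

In particular, ampleness is a gauge invariant property of the star: it means that $\Hom^1(X,P)=0$. By Nakayama's lemma it is an open
condition on the base. We denote the corresponding open substack by $\MM^a_\infty(g,n)$. The morphism \eqref{Phi-eq} factors through it.

\begin{lem}\label{PQ-lem}
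(i) The algebra $\hO:=\Hom^*(Q,Q)$ is concentrated in degree $0$ and is isomorphic to $\prod_iR[[t_i]]$. The annihilator of
$\Hom^*(Y_i,Q)$ is the ideal $I_i$, and the fiber of any generator of $I_i$, viewed as a morphism $Q\to Q$, is isomorphic to $Y_i$.

\noindent (ii) One has $\Hom^*(Q,P)=0$. The $\hO$-module $\Hom^*(P,Q)$ is concentrated in degree $0$, and it is a free $\hK$-module with generator $\pi$.
Restriction to $X$ identifies $\hK/\hO$ with $\Hom^*(X,Q)$.

\noindent (iii) One has $\Hom^k(P,P)=0$ for $k\ne0,1$. Put $\La=\Hom^0(P,P)$. The formula $\pi\circ a=\rho(a)\pi$ defines an
injective homomorphism of algebras $\rho:\La\to\hK$, and there is an exact sequence
\begin{equation}\label{La-seq}
0\to R\to\La\xrightarrow{\ \rho\ }\hK/\hO\xrightarrow{\ \partial\ }H\to\Hom^1(P,P)\to0.
\end{equation}
In particular, $\La$ is commutative.
\end{lem}

\Pf . (i) For degree reasons, every minimal $A_\infty$-structure on $R\oplus R\eps_i$ is trivial. Hence, by (D1), we can
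identify $\DD_Y$ with the category of complexes of $R^n[t]$-modules whose cohomology is $t$-power torsion, in such a way that $Y=R^n[t]/(t)$.
Then $\hom(Y,Q)$ is the fiber of $t:Q\to Q$. On the other hand, $\partial$ identifies $\Hom^*(Y,Q)$ with $\Hom^{*+1}(Y,X)$.
So it is concentrated in degree $0$, and is freely generated over $R^n$ by the element $\iota=\sum\iota_i$ with $\partial\iota_i=B_i$.

It follows that $t$ is injective on $H^k(Q)$ for $k\ne0$, so these torsion modules vanish. On $H^0(Q)$ the operator $t$ is surjective, and its kernel is
freely generated by $\iota$. Choosing successive preimages of $\iota$ under $t$, we get
$$Q\simeq R^n[t,t^{-1}]/R^n[t]=\varinjlim_m Q_m,\qquad Q_m=t^{-m}R^n[t]/R^n[t].$$
We have $\hom(Q_m,Q)=R^n[t]/(t^m)$, with surjective transition maps. So $\hom(Q,Q)=R^n[[t]]$, and (i) follows.

\noindent (ii) The first statement holds because $Q\in\DD_Y$. Next we show that $\Hom^*(P,Y)=0$. Since $t$ acts by zero on
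$\Hom^*(Q,Y)$, the triangle $Y\xrightarrow{\iota}Q\xrightarrow{t}Q$ gives exact sequences
$$0\to\Hom^k(Q,Y)\xrightarrow{\ \circ\iota\ }\Hom^k(Y,Y)\to\Hom^{k+1}(Q,Y)\to0.$$
Also, $\Hom^0(Q,Y)=0$ because $Q$ is $t$-divisible. Hence $\Hom^*(Q,Y)$ is concentrated in degree $1$, where it maps
isomorphically onto $\Hom^1(Y,Y)$. The composition
$$\Hom^0(X,Y)\xrightarrow{\ \circ\partial\ }\Hom^1(Q,Y)\xrightarrow{\ \circ\iota\ }\Hom^1(Y,Y)$$
sends $A_i$ to $A_iB_i=\eps_i$, so it is bijective. By \eqref{PQ-eq} we get $\Hom^*(P,Y)=0$. Therefore $t$ acts invertibly on $\Hom^*(P,Q)$.

Since $X$ is compact and each $Q_m$ is an iterated extension of copies of $Y$, the module $\Hom^*(X,Q)$ is concentrated in degree $0$ and is
$t$-power torsion. So \eqref{PQ-eq} shows that $\Hom^*(P,Q)$ is concentrated in degree $0$ and fits into an exact sequence
$$0\to\hO\xrightarrow{\ \circ\pi\ }\Hom^0(P,Q)\to\Hom^0(X,Q)\to0.$$
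Inverting $t$ gives $\Hom^0(P,Q)=\hK\pi$.

\noindent (iii) We have $\Hom^*(P,P)=\Hom^*(X,P)$. Applying $\Hom^*(X,-)$ to \eqref{PQ-eq} gives the vanishing and the sequence \eqref{La-seq}.
The right action of $\La$ on $\Hom^0(P,Q)$ commutes with the left action of $\hO$, hence with that of $\hK$. So
$\pi ab=\rho(a)\pi b=\rho(a)\rho(b)\pi$, and $\rho$ is a homomorphism. By \eqref{La-seq} its kernel lies in $R$, on which $\rho$ is injective.
\ed

If $\cS$ is ample, then $\Hom^1(P,P)=0$, and \eqref{La-seq} says that $(\hO,\La)$ is a Krichever datum. We denote the corresponding pointed curve
by $C(\cS)$. It depends only on the star. For $\cS=\cS(C)$, the ring $\hO$ is the completion of $\OO_C$ along $D$, we have $\La=\OO(U)$, and $\rho$ is the
Laurent expansion. Thus $C(\cS(C))=C$ canonically.

\subsection{Comparison of the moduli spaces}

For two stars, let $\Eq(\cS,\cS')$ be the space of pairs $(F,\alpha)$, where $F:\DD\to\DD'$ is an $R$-linear equivalence such that
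$F(Y_i)$ is isomorphic to $Y'_i$ for all $i$, and $\alpha:F(X)\simeq X'$ is an identification. The isomorphisms $F(Y_i)\simeq Y'_i$ are not part of the data.

\begin{prop}\label{rigidity-prop}
For ample stars $\cS$ and $\cS'$, the natural map
$$\Eq(\cS,\cS')\to\Isom(C(\cS),C(\cS'))$$
to the set of isomorphisms of pointed curves is a homotopy equivalence. For stars of curves, its inverse is $f\mapsto f_*$.
\end{prop}

\Pf . We rewrite the data $(F,\alpha)$ in three steps.

{\it Step 1.} Taking fibers is an equivalence from the category of arrows $P''\to Q''$, with $\Hom^*(Y',P'')=0$ and $Q''\in\DD'_{Y'}$, to $\DD'$.
So $\alpha$ amounts to an identification of the arrow $F(\pi)$ with $\pi'$. By Lemma \ref{PQ-lem}(ii), the space of maps $P'\to Q'$ is discrete.
Hence $\alpha$ amounts to a pair of identifications $F(P)\simeq P'$ and $F(Q)\simeq Q'$, subject to the {\it condition} $F(\pi)=\pi'$.

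{\it Step 2.} Let $\TT\subset\DD$ be the thick subcategory generated by $P$ and $Q$. It contains $X$, which is the fiber of $\pi$, and it contains the $Y_i$ by
Lemma \ref{PQ-lem}(i). So it contains the subcategory $\DD^c$ of compact objects. Restriction gives a map from $\Eq(\cS,\cS')$ to the space of
equivalences $\ov{F}:\TT\to\TT'$, equipped with identifications $\ov{F}(P)\simeq P'$ and $\ov{F}(Q)\simeq Q'$, such that $\ov{F}(\pi)=\pi'$ and $\ov{F}(Y_i)$ is isomorphic to $Y'_i$.

This map is a homotopy equivalence. Indeed, such an $\ov{F}$ carries $\DD^c$ onto $\DD'^c$, so it induces an equivalence $\Ind(\ov{F}|_{\DD^c})$ from $\DD=\Ind(\DD^c)$ to
$\DD'$. The inclusion $\TT\subset\Ind(\DD^c)$ is the restricted Yoneda functor, which is natural in the pair $\DD^c\subset\TT$. Hence
$\Ind(\ov{F}|_{\DD^c})$ restricts canonically to $\ov{F}$ on $\TT$. Conversely, every $F$ is canonically $\Ind(F|_{\DD^c})$.

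{\it Step 3.} Let $\BB$ be the full subcategory with objects $P$ and $Q$. By Lemma \ref{PQ-lem} and ampleness, all its morphisms are in degree $0$.
By (D1) and (D3), the space of equivalences $\ov{F}$ with identifications of the two objects is the set of isomorphisms of ordinary categories $\BB\to\BB'$.
By Lemma \ref{PQ-lem}(i), $\ov{F}(Y_i)$ is isomorphic to $Y'_i$ if and only if $\ov{F}(I_i)=I'_i$. By Lemma \ref{PQ-lem}(ii) and (iii), an isomorphism $\BB\to\BB'$ sending
$\pi$ to $\pi'$ and $I_i$ to $I'_i$ is the same as an isomorphism of Krichever data. We conclude by Proposition \ref{krich-prop}.

The last statement holds because $f_*$ acts on $\hO$ and $\La$ as $f$ does.
\ed

\begin{thm}\label{thm-A}
For all $g\ge0$ and $n\ge1$, the morphism \eqref{Phi-eq} is an isomorphism
$$\wt{\UU}^a_{g,n}\simeq\MM^a_\infty(g,n)$$
of stacks over $\Spec(\Z)$. A minimal $A_\infty$-structure on $E_\theta$ is ample if and only if the elements $(*)$ with $k\le2g$ span $H$.
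All minimal $A_\infty$-structures on $E_\theta$ are ample if and only if the $\theta_i$ span $H$.
\end{thm}

\Pf . Given a point of $\MM^a_\infty(g,n)(R)$ with star $\cS$, we equip $C(\cS)$ with the elements
$$v_i=\iota_i\circ A_i\in\Hom^0(X,Q)=\hK/\hO$$
and with the isomorphism $H^1(C(\cS),\OO)\simeq H$ obtained by comparing \eqref{krich-seq} with \eqref{La-seq}. The triangle
$Y\to Q\xrightarrow{t}Q$ shows that $v_i$ generates $t_i^{-1}R[[t_i]]/R[[t_i]]=\OO(p_i)|_{p_i}$. This defines a functor
$\Psi:\MM^a_\infty(g,n)(R)\to\wt{\UU}^a_{g,n}(R)$. Its composition with \eqref{Phi-eq} is the identity of $\wt{\UU}^a_{g,n}(R)$. So it is enough to show that $\Psi$ is fully faithful.

A morphism in $\MM^a_\infty(g,n)(R)$ is a point $(F,\alpha)$ of $\Eq(\cS,\cS')$, together with identifications $F(Y_i)\simeq Y'_i$, such that $A_i$, $B_i$ and the basis of $H$
are preserved. The identifications $F(Y_i)\simeq Y'_i$ form a torsor under the discrete group $R^\times$, and exactly one of them sends $A_i$ to $A'_i$.
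For this choice $F(B_i)=\lambda_iB'_i$ for some unit $\lambda_i$, and then $F(v_i)=\lambda_iv'_i$. So, under Proposition \ref{rigidity-prop}, the remaining conditions say that the isomorphism of
pointed curves preserves the $v_i$ and the basis of $H^1$. This proves full faithfulness.

The second statement now follows from Lemmas \ref{massey-lem} and \ref{vanishing-lem}. For the third, note that the elements $(*)$ with $k=2$ are the $\theta_i$ (up to sign), and that for the trivial structure all the others vanish.
\ed

\begin{cor}
Let $\wt{\UU}^{sns}_{1,n}$ be the stack of \cite{LP}, classifying curves in $\UU^a_{1,n}$ with $H^1(C,\OO(p_i))=0$ for all $i$, together with a generator of $H^0(C,\om_C)$.
For every $n\ge1$ it is isomorphic over $\Z$ to the stack of all minimal $A_\infty$-structures on $E_{1,n}=E_{(1,\ldots,1)}$.
\end{cor}

\Pf . Take the fibers over $\theta=(1,\ldots,1)$. There the connecting maps $\OO(p_i)|_{p_i}\to H^1(C,\OO)$ are bijective, which means that $H^1(C,\OO(p_i))=0$.
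The $v_i$ are then determined by the generator of $H^1(C,\OO)=H^0(C,\om_C)^\vee$.
\ed

\begin{rem}
For $n=1$ over a field, Lemma \ref{massey-lem} shows that $m$ is a Weierstrass gap at $p_1$ if and only if $\mu^{m+1}(B_1,\eps_1,\ldots,\eps_1,A_1)$
is linearly independent of the shorter products of this form. At a Weierstrass point of a hyperelliptic curve, $2g-1$ is a gap. So the bound $2g$ cannot be lowered.
\end{rem}

The construction of Section \ref{dictionary-sec} makes sense when $D$ is not ample, if we replace $\bD(C)$ by the localizing subcategory generated by $G$.
One might hope that this accounts for all the non-ample structures. It does not.

\begin{ex}\label{nongeom-ex}
Let $k$ be a field. Consider the graded algebra $\La^*=k[x]\oplus kh$, with $|x|=0$, $|h|=1$, $xh=h$ and $hx=h^2=0$. Map it to $k((t))$ by $x\mapsto t^{-1}$, $h\mapsto0$.
Form the graded category $\BB$ with objects $P$ and $Q$ and with
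$$\End^*(P)=\La^*,\quad\End^*(Q)=k[[t]],\quad\Hom^*(P,Q)=k((t)),\quad\Hom^*(Q,P)=0.$$
Among twisted complexes over $\BB$, let $X$ be the fiber of $1:P\to Q$, and let $Y$ be the fiber of $t:Q\to Q$. One computes directly that
$\Hom^*(Y,P)=\Hom^*(P,Y)=0$, and that $X$ and $Y$ span the category $E_\theta$ with $g=n=1$ and $\theta=0$. So they define a star $(\DD,X,Y)$.

The operator $t$ is locally nilpotent on $\Hom^*(X,Q)=k((t))/k[[t]]$ and on $\Hom^*(Y,Q)=k$. So the object of $\DD$ represented by $Q$ is the colimit of the fibers of the $t^m$, and it lies in $\DD_Y$.
Hence $X\to P\to Q$ represents the triangle \eqref{PQ-eq}. The endomorphism algebra of its middle term is $\Hom^*(X,P)=\La^*$, which is not commutative.
For the star of any pointed curve, this algebra is $H^*(U,\OO)$, which is commutative. Thus our $A_\infty$-structure comes from no curve.
\end{ex}

\subsection{Deformations and equivalences of derived categories of curves}

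In this subsection $x:\Spec(k)\to\Spec(R)$ is a geometric point, and $\DD$ is a {\it proper} category over $R$. This means that $\hom(M,N)$ is a perfect complex of $R$-modules for all compact $M$ and $N$.
A subscript $x$ denotes the derived fiber. We say that something holds {\it near $x$} if it holds after base change to a smooth $R$-algebra to which $x$ is lifted.
We use repeatedly that near $x$ a perfect complex $V$ of $R$-modules is represented by a complex of free modules $V^a$ of ranks $\dim H^a(V_x)$.

\begin{lem}\label{lifting-lem}
Let $M$ and $N$ be compact objects of $\DD$.

\noindent (i) If $\Hom^{a+1}(M_x,N_x)=0$, then every class in $\Hom^a(M_x,N_x)$ lifts to $\Hom^a(M,N)$ near $x$.

\noindent (ii) Suppose that $\Hom^{<0}(M_x,M_x)=0$ and that $M_x=M'\oplus M''$ with $\Hom^*(M',M'')=\Hom^*(M'',M')=0$. Then this decomposition lifts to $M$ near $x$.
\end{lem}

\Pf . (i) Represent $\hom(M,N)$ by $V$ as above, so that $V^{a+1}=0$. Pass to the total space of $V^a$ and use the tautological section.

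\noindent (ii) Let $\EE=\hom(M,M)$, modelled by a homotopically flat dg algebra with flat terms. Near $x$ it is quasi-isomorphic to a complex $V$ of finite free modules in degrees $\ge0$.
Then $H^0(\EE\ot R')=\ker(V^0\ot R'\to V^1\ot R')$ for every $R$-algebra $R'$, and the product on it is induced by a bilinear map on $V^0$.
So the idempotents in $H^0(\EE\ot R')$ are the $R'$-points of a finitely presented affine $R$-scheme $J$. Over $J$ the object $M$ splits into two compact summands.
Let $J^\circ\subset J$ be the open subscheme where the two complexes of morphisms between these summands vanish. The given decomposition is a point of $J^\circ$ over $x$, so it suffices to
prove that $J^\circ$ is formally smooth over $R$.

Let $\mathfrak a\subset R'$ be an ideal of square zero, and let $e\in J^\circ(R'/\mathfrak a)$. The connecting map
$$\delta:H^0(\EE\ot R'/\mathfrak a)\to H^1(\EE\ot\mathfrak a)$$
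is a derivation. By the definition of $J^\circ$, left and right multiplication by $e$ agree on its target. So $\delta(e)=\delta(e^2)=2e\delta(e)$.
Since $(1-2e)^2=1$, we get $\delta(e)=0$. Thus $e$ lifts to $H^0(\EE\ot R')$. The kernel of $H^0(\EE\ot R')\to H^0(\EE\ot R'/\mathfrak a)$ has square zero, so $e$ lifts to an idempotent.
\ed

On any curve over $R$ we can find, near $x$, disjoint sections through prescribed distinct smooth points of $C_x$. If there is one on each component of $C_x$, their sum is ample near $x$.
So near $x$ every curve becomes a curve as in Proposition \ref{krich-prop}.

\begin{lem}\label{recognition-lem}
Let $C$ be a curve over $R$, and let $T\in\bD(C)$ be such that $\hom(V,T)$ is perfect over $R$ for every perfect complex $V$ on $C$.
If $T_x$ is a line bundle, then $T$ is a line bundle near $x$. If $T_x\simeq\OO_q$ for a smooth point $q$, then near $x$ the object $T$ is the structure sheaf of a section in the smooth locus.
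\end{lem}

\Pf . Near $x$ there is a finite, finitely presented morphism $\phi:C\to\P^1_R$. Beilinson's triangle
$$\hom(\phi^*\OO(1),T)\ot\OO(-1)\to\hom(\OO_C,T)\ot\OO\to\phi_*T$$
shows that $\phi_*T$ is perfect. Its fiber over $x$ is a coherent sheaf on $\P^1_k$. So, locally along this fiber, $\phi_*T$ is a complex of vector bundles in degrees $-1$ and $0$
whose differential is injective on the fiber. Such a map is injective with $R$-flat cokernel in a neighborhood of the fiber \cite[11.3.1, 11.3.7]{EGA}.
By properness, near $x$ the object $\phi_*T$, and hence $T$, is a finitely presented $R$-flat sheaf.

If $T_x$ is a line bundle, then so is $T$ near $x$, by flatness. If $T_x\simeq\OO_q$, then near $x$ the complex $R\Gamma(C,T)$ is free of rank one, and its generator gives a surjection $\OO_C\to T$.
So $T=\OO_W$, where $W$ is finite and flat of degree one. Thus $W$ is a section, and near $x$ it lies in the smooth locus.
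\ed

We now explain how an admissible line bundle $L$ on a curve $C_0$ over $k$ produces points. Let $s$ be a section of $L$ that vanishes on no component, and let $W$ be its divisor. Then $\OO_W$ is the cone of $s$, and for $m\ge0$ there are exact sequences
\begin{equation}\label{Lm-eq}
0\to L^m\to L^{m+1}\to\OO_W\to0.
\end{equation}
The module $\Ext^*(\OO_W,L^m)$ is concentrated in degree $1$, and it is freely generated over $\End(\OO_W)$ by the class of \eqref{Lm-eq}.
Any other generator gives an extension with middle term isomorphic to $L^{m+1}$. For large $m$ we have $H^1(L^m)=0$ and, by Bertini's theorem, a general section of $L^m$ has cone
$\OO_{q_1}\oplus\ldots\oplus\OO_{q_N}$, where the $q_a$ are distinct smooth points with ample sum.

\begin{prop}\label{equivalence-prop}
Let $C$ and $C'$ be curves over $R$, with line bundles $L$ and $L'$ that are admissible on all geometric fibers. Let $F:\bD(C)\to\bD(C')$ be an $R$-linear equivalence with
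$F(L)\simeq L'$, and let $\alpha:F(\OO_C)\simeq\OO_{C'}$ be an identification. Then $(F,\alpha)$ is isomorphic to $f_*$ for a unique isomorphism $f:C\to C'$, and the space of such identifications with $f_*$ is contractible.
\end{prop}

\Pf . We start with uniqueness. Let $f,f':C\to C'$ be isomorphisms, and consider the space of identifications $f_*\simeq f'_*$ that are compatible with the trivializations on $\OO_C$.
We claim that it is contractible if $f=f'$ and empty otherwise. By (D4) we may check this locally on the base, so we may assume that $C$ has sections $q_a$ defining an ample star.
If the space is nonempty, then $\OO_{f(q_a)}\simeq\OO_{f'(q_a)}$, so $f(q_a)=f'(q_a)$. The claim now follows from Proposition \ref{rigidity-prop}.

By the claim and descent, it remains to construct $f$ near an arbitrary geometric point $x$. Choose a section $s$ of $L_x$ such that neither $s$ nor $F_x(s)$ vanishes on a component. Both conditions are open and dense, so this is possible.
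If $W$ and $W'$ are the two divisors, then $F_x(\OO_W)\simeq\OO_{W'}$. Since $F_x$ takes generators of $\Ext^1$ to generators, \eqref{Lm-eq} gives by induction that $F_x(L_x^m)\simeq(L'_x)^m$ for all $m\ge0$.
Applying Bertini's theorem on both sides, we find collections of distinct smooth points $q_a$ and $q'_a$, with ample sums, such that $F_x(\bigoplus\OO_{q_a})\simeq\bigoplus\OO_{q'_a}$.
After renumbering, $F_x(\OO_{q_a})\simeq\OO_{q'_a}$.

Extend the $q_a$ to sections near $x$. By Lemma \ref{recognition-lem}, near $x$ the objects $F(\OO_{q_a})$ are structure sheaves of sections through the $q'_a$.
So $(F,\alpha)$ is an equivalence between the ample stars of two pointed curves, and Proposition \ref{rigidity-prop} gives $f$.
\ed

\begin{prop}\label{openness-prop}
Let $\DD$ be a proper category over $R$ with compact generators $T_0,\ldots,T_s$. Suppose that there is an equivalence $\DD_x\simeq\bD(C_0)$, for a curve $C_0$ over $k$, under which
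$T_{0,x}$ is $\OO_{C_0}$, $T_{1,x}$ is an admissible line bundle $L$, and each $T_{l,x}$ is either a line bundle or the structure sheaf of a smooth point.
Then near $x$ this equivalence extends to an equivalence $\DD\simeq\bD(C)$, for a curve $C$ with $C_x\simeq C_0$, under which $T_0=\OO_C$ and each $T_l$ is either a line bundle or the structure sheaf of a section in the smooth locus.
\end{prop}

\Pf . We work near $x$ throughout. By Lemma \ref{lifting-lem}(i), the section $s$ of $L$ lifts to a morphism $T_0\to T_1$, whose cone lifts $\OO_W$.
By the same lemma the classes of the extensions \eqref{Lm-eq} lift one after another, which gives compact objects lifting the $L^m$.
For large $m$ we lift a general section of $L^m$ and take its cone. This is a compact object lifting $\bigoplus\OO_{q_a}$. By Lemma \ref{lifting-lem}(ii) it splits as $\bigoplus Z_a$ with $Z_{a,x}=\OO_{q_a}$.

Let $\DD'\subset\DD$ be the localizing subcategory generated by $T_0$ and the $Z_a$. We claim that $(\DD',T_0,Z_\bullet)$ is an ample star.
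For two different objects of this collection, the fiber of the complex of morphisms is concentrated in at most one degree. So this complex is a shifted free module of the required rank.
For a single object $M$, the fiber of the cone of $R\to\hom(M,M)$ is concentrated in degree $1$. So $\Hom^0(M,M)=R$, the module $\Hom^1(M,M)$ is free of the required rank, and there is no other cohomology.
Finally, the condition that $A_aB_a$ is a generator and the condition of ampleness are open, and both hold at $x$.

By Theorem \ref{thm-A}, there is a curve $C$ with $\DD'\simeq\bD(C)$ and $T_0=\OO_C$. By Lemma \ref{generation-lem} we have $\DD'_x=\DD_x$. By Proposition \ref{rigidity-prop}, the resulting equivalence
$\bD(C_x)\simeq\bD(C_0)$ comes from an isomorphism $C_x\simeq C_0$.

It remains to show that the $T_l$ lie in $\DD'$ and have the stated form. The inclusion $\DD'\subset\DD$ preserves compact objects, so its right adjoint $\gamma$ commutes with colimits and with base change.
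For a perfect complex $V$ on $C$, the complex $\hom(V,\gamma T_l)=\hom(V,T_l)$ is perfect over $R$, and we have $(\gamma T_l)_x=T_{l,x}$.
By Lemma \ref{recognition-lem}, $\gamma T_l$ is a line bundle or the structure sheaf of a section in the smooth locus. In particular it is compact.
So the cone $M$ of $\gamma T_l\to T_l$ is compact, and $M_x=0$. Then the perfect complex $\hom(M,M)$ vanishes near $x$, and hence so does $M$.
Thus $T_l=\gamma T_l$ for all $l$, and $\DD=\DD'$.
\ed

\subsection{Curves with unmarked components}

\begin{defi}\label{residue-def}
Consider a minimal $A_\infty$-category over $R$ with objects $X_0,\ldots,X_r$, $Y_1,\ldots,Y_n$, whose graded modules of morphisms are finitely generated projective. A {\it residue structure} on it is the following.
\begin{enumerate}
\item If $n\ge1$, it is a choice of elements $A_{il}\in\Hom^0(X_l,Y_i)$, for $0\le l\le r$, that freely generate $\Hom^*(X_l,Y_i)$ and satisfy
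$$\sum_{i=1}^n\res_i(s)=0\quad\text{for all }s\in\Hom^0(X_{l-1},X_l),\ 1\le l\le r.$$
Here $\res_i(s)\in R$ is defined by $A_{il}\circ s=\res_i(s)A_{i,l-1}$.
\item If $n=0$, it is a choice of isomorphisms $\Hom^1(X_{l-1},X_l)\simeq R$, for $1\le l\le r$.
\end{enumerate}
We denote by $\NN_\infty(r,n)$ the stack of such categories with residue structures. As in (D1) and (D2), its morphisms are the $A_\infty$-isomorphisms that preserve the objects and the residue structure, taken up to homotopy.
\end{defi}

Let $2g-2+n>0$, and let $r$ be as in Section \ref{logcan-sec}. For $(C,p_\bullet)\in\GG_{g,n}(R)$, put $X_l=\ka^l$ and $Y_i=\OO_{p_i}$.
By Lemma \ref{kappa-lem}(i), all the $\Ext$-modules between these objects are finitely generated projective. By Lemma \ref{kappa-lem}(ii), near any geometric point $\ka^r$ has a section defining a relative Cartier divisor.
So, by Lemma \ref{generation-lem}, these objects generate $\bD(C)$. If $n\ge1$, the residue trivializations of $\ka|_{p_i}$ give maps $A_{il}:\ka^l\to\OO_{p_i}$, and the required identity is the residue theorem.
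If $n=0$, we use the trace $H^1(C,\om_{C/R})\simeq R$. This defines a morphism
\begin{equation}\label{Phi+-eq}
\GG_{g,n}\to\NN_\infty(r,n).
\end{equation}

\begin{thm}\label{thm-B}
The morphism \eqref{Phi+-eq} is an open immersion of stacks over $\Spec(\Z)$. In other words, it is fully faithful, and for every $\EE\in\NN_\infty(r,n)(R)$ there is an open subscheme $S^\circ\subset\Spec(R)$ with the following property:
a base change of $\EE$ comes from a family of curves in $\GG_{g,n}$ if and only if the base maps to $S^\circ$.
\end{thm}

\Pf . {\it Full faithfulness.} Let $C$ and $C'$ be in $\GG_{g,n}(R)$. By (D1), a morphism between their images is an equivalence $F:\bD(C)\to\bD(C')$ with identifications
$F(\ka^l)\simeq(\ka')^l$ and $F(\OO_{p_i})\simeq\OO_{p'_i}$ that respect the residue structures. By Proposition \ref{equivalence-prop}, applied to $L=\ka^r$,
the equivalence $F$ together with the identification for $l=0$ amounts to an isomorphism $f:C\to C'$. Identifications of the skyscraper sheaves exist only if $f(p_i)=p'_i$.
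In that case $f$ provides canonical identifications of all the objects, and these respect the residue structures.

Any other choice rescales the identifications of $X_1,\ldots,X_r$, $Y_1,\ldots,Y_n$ by units of $R$. If $n\ge1$, compatibility with the $A_{i0}$ forces the units for the $Y_i$ to be $1$, and compatibility with $A_{1l}$
then does the same for $X_l$. If $n=0$, compatibility with the traces forces the units for $X_{l-1}$ and $X_l$ to agree, so again all of them are $1$.
Hence the space of morphisms is the set of isomorphisms of pointed curves.

{\it Openness.} Let $\EE\in\NN_\infty(r,n)(R)$, and suppose that $\EE_x$ comes from a curve $C_0\in\GG_{g,n}(k)$. We show that $\EE$ comes from $\GG_{g,n}$ near $x$.
Apply Proposition \ref{openness-prop} with $T_0=X_0$ and $T_1=X_r$. Near $x$, we find that $\EE$ is the $A_\infty$-category of objects
$$\OO_C=L_0,\ L_1,\ldots,L_r,\quad\OO_{p_1},\ldots,\OO_{p_n}$$
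on a pointed curve $C$ with $C_x=C_0$, where the $L_l$ are line bundles. We can normalize the identifications so that $A_{i0}$ is the restriction map. Put $M_l=L_l\ot L_{l-1}^{-1}$.

The residue structure gives functionals $H^1(C,M_l(-D))\to R$. For $n=0$ this is its definition. For $n\ge1$, the $A_{il}$ trivialize $M_l|_D$, and $H^1(C,M_l)=0$ near $x$. So we have an exact sequence
$$H^0(C,M_l)\xrightarrow{(\res_i)}R^n\to H^1(C,M_l(-D))\to0,$$
and the sum of the coordinates descends to the required functional. By relative duality \cite{Conrad}, these functionals are the compositions of the trace with unique morphisms
$$\tau_l:M_l(-D)\to\om_{C/R}.$$
At $x$ the $\tau_l$ are the canonical isomorphisms. Since $\om_{C/R}$ is flat and commutes with base change, they are isomorphisms near $x$.
Thus $C$ is Gorenstein near $x$, the bundle $\ka$ is ample there, and the $\tau_l$ give isomorphisms $L_l\simeq\ka^l$.

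These isomorphisms match the residue structures. For $n=0$ this is the definition of $\tau_l$. For $n\ge1$, the composition
$H^0(\ka|_D)\to H^1(\om_{C/R})\to R$ is the sum of the residues, so $\tau_l$ carries the trivialization of $M_l|_{p_i}$ to the residue trivialization of $\ka|_{p_i}$.

Now let $S^\circ$ be the union of the images of all smooth morphisms $S'\to\Spec(R)$ such that $\EE_{S'}$ comes from $\GG_{g,n}$. It is open.
By full faithfulness and descent, $\EE|_{S^\circ}$ comes from $\GG_{g,n}$. Conversely, if a base change $\EE_{S''}$ comes from $\GG_{g,n}$, then by what we have just proved every geometric point of $S''$ maps to $S^\circ$.
\ed

\begin{cor}\label{cor-B}
For $2g-2+n>0$, the stack $\ov{\MM}_{g,n}$ over $\Z$ is an open substack of $\NN_\infty(r,n)$. For $1\le m<n$, the stack $\ov{\MM}_{1,n}(m)$ over $\Z[1/6]$ is an open substack of $\NN_\infty(1,n)$.
\end{cor}

\Pf . Stable curves and $m$-stable curves are Gorenstein and have $\om_C(D)$ ample, and both stability conditions are open (see \cite[Sec.\ 3]{Smyth-I} for the second one).
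So these stacks are open in $\GG_{g,n}$ and $\GG_{1,n}$, respectively.
\ed

The same argument applies to every modular compactification that is open in $\GG_{g,n}$, for example to those classified in genus one in \cite{BKN}.

\end{document}
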